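# A short proof of the 8π theorem for the Keller–Segel system on the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maheux and Pierfelice proved that the Keller–Segel system on the hyperbolic plane is globally well posed for $\chi M<8\pi$ under a moment condition, and that it blows up for $\chi M>8\pi$ when the moment is small. We derive both theorems from one elementary convexity inequality. The proof uses no entropy, no free energy and no sharp functional inequality. It also removes the moment condition from the global theorem, covers the critical mass, and gives bounds uniform in time below that mass.

## 1. Results and background

Let $\mathbb H$ be the hyperbolic plane of curvature $-1$, with distance $d$ and base point $o$. Integrals are taken with respect to hyperbolic area. For $\chi>0$ we consider
$$
\partial_t n=\Delta n-\chi\operatorname{div}(n\nabla Gn),\qquad
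Gn(x)=-\frac1{2\pi}\int\log\tanh\frac{d(x,y)}2\;n(y)\,dy, \tag{1}
$$
with datum $0\le n_0\in L^1$ of mass $M>0$. Put
$$
p=\cosh d(\cdot,o)-1,\qquad S(t)=e^{t\Delta},\qquad
\|n\|_{X_{T,q}}=\sup_{0<t\le T}t^{1-1/q}\|n(t)\|_q .
$$
A *mild solution* on $[0,T]$ is a function $n\in C([0,T];L^1)\cap X_{T,q}$, for some $q\in(4/3,2)$, such that
$$
n(t)=S(t)n_0-\chi\int_0^tS(t-s)\operatorname{div}(n\nabla Gn)(s)\,ds .
$$

**Theorem A.** *Let $\chi M\le8\pi$. Then (1) has a unique global mild solution. It is nonnegative and has mass $M$. Moreover, for all $T<\infty$ and $4/3<q<2$:*

1. *The solution lies in $C([0,T];L^1)\cap X_{T,q}$, and in this space it is a locally Lipschitz function of $n_0\in L^1$.*
2. *If $\int pn_0<\infty$, it lies in $C([0,T];L^1((1+p)dx))$, and in this space it is a continuous function of $n_0\in L^1((1+p)dx)$.*
3. *If $\chi M<8\pi$, then $\|n(t)\|_q\le C(q,\chi,M)\min(t,1)^{1/q-1}$ for all $t>0$.*

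**Theorem B.** *Let $0\le n\in C([0,T);L^1)$ be a classical or mild solution with $\int pn_0<\infty$. Put $J(t)=\int(1+p)n(t)$ and $\Lambda=\chi M^3/8\pi$. Then*
$$
J(t)^2-\Lambda\le e^{4t}\big(J(0)^2-\Lambda\big).
$$
*In particular, if $\chi M>8\pi$ and $\int pn_0<M\big(\sqrt{\chi M/8\pi}-1\big)$, then*
$$
T\le\frac14\log\frac{\Lambda-M^2}{\Lambda-J(0)^2}.
$$

### Previous results

Maheux and Pierfelice [MP, Theorems 1.1, 1.2 and 4.1] proved Theorem B, and global well-posedness when $\chi M<8\pi$ and $\int pn_0<\infty$. I know of no other proof on $\mathbb H$. After the local theory, their global argument has five stages:

- a logarithmic Hardy–Littlewood–Sobolev inequality, derived from the sharp inequality of Lu and Yang [LY];
- dissipation of the free energy;
- bounds on two moments;
- a bound on $\int n|\log n|$;
- a truncated $L^q$ energy estimate, using a Gagliardo–Nirenberg inequality.

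This follows the Euclidean proof of Blanchet, Dolbeault and Perthame [BDP].

Other methods are known on $\mathbb R^2$. Wei [W] proved that mild solutions with $L^1$ data are global exactly when $\chi M\le8\pi$, using a monotonicity formula for backward Gaussians. Fournier and Tardy [FT] gave a simple construction of global weak solutions for $\chi M<8\pi$, which does not give uniqueness or $L^q$ bounds. There are also approaches by symmetrization [DNR] and by Li–Yau estimates [EFS].

### What is new

The idea of excluding concentration with a shrinking test function is Wei's. The weight $\cosh d$ and the use of Cauchy–Schwarz for blow-up come from [MP]. The new ingredients are the two-point identity (4) and the test functions $\cosh^{-2k}(d/2)$, which are simply $(1-|x|^2)^k$ in the Poincaré disk.

Together they give a monotonicity formula with no error terms, although the heat kernel of $\mathbb H$ is not elementary. This one computation replaces all five stages above. Its output is exactly the smallness condition of the local existence theorem, so no regularity bootstrap or compactness argument is needed. Applying the formula twice gives the critical mass, and the same identity (4) gives blow-up in a few lines.

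The critical case, the removal of the moment hypothesis, and part 3 of Theorem A go beyond [MP] and appear to be new on $\mathbb H$.

No result of [MP] is used. Sections 2–4 use only calculus. The routine local theory is proved in Section 5 from standard linear estimates whose constants play no role.

Replacing $n$ by $\chi n$, **we assume from now on that $\chi=1$.**

## 2. A convexity inequality

Fix $z\in\mathbb H$ and put
$$
u(x)=\cosh d(x,z),\qquad
w(x,y)=\frac2{1+\cosh d(x,y)}=\cosh^{-2}\frac{d(x,y)}2\in(0,1].
$$
The function $u$ is smooth, with $|\nabla u|^2=u^2-1$ and $\nabla^2u=u\,\mathrm{Id}$. Hence $\Delta f(u)=\big((u^2-1)f'(u)\big)'$.

In Sections 2–4, a *solution* is a function $0\le n\in C([0,T);L^1)$ that satisfies (1) in distributions and for which
$$
n(t,x)\int \frac{n(t,y)}{\sinh d(x,y)}\,dy
$$
is locally integrable on $(0,T)\times\mathbb H$. This includes the classical solutions of Theorem B. By (11) below, it also includes nonnegative mild solutions.

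For $x\ne y$, let $\gamma:[0,d]\to\mathbb H$ be the unit-speed geodesic from $x$ to $y$, where $d=d(x,y)$. Define
$$
D\phi(x,y)=\frac{(\phi\circ\gamma)'(d)-(\phi\circ\gamma)'(0)}{\sinh d},
\qquad\text{so that}\qquad |D\phi|\le\max_\gamma|\nabla^2\phi|. \tag{2}
$$
The $x$-gradient of the kernel of $G$ is $\gamma'(0)/(2\pi\sinh d)$. Testing (1) with $\phi(t,x)$ and symmetrizing in $x$ and $y$, as usual, gives
$$
\frac d{dt}\int\phi\,n=\int(\partial_t\phi+\Delta\phi)\,n-\frac1{4\pi}\iint D\phi(x,y)\,n(x)n(y). \tag{3}
$$

We read (3) in time-integrated form. It holds first for smooth $\phi$ compactly supported in $x$, and then whenever $\phi,\partial_t\phi,\nabla\phi,\nabla^2\phi$ are bounded. To see this, multiply $\phi$ by $\eta(u/R)$, where $\eta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. These cutoffs have uniformly bounded gradients and Hessians, so dominated convergence applies as $R\to\infty$. Taking $\phi=1$ shows that mass is conserved.

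**Lemma 1.** *Let $f$ be smooth and convex on $[1,\infty)$, and put $a=u(x)$, $b=u(y)$. Then*
$$
D(f\circ u)(x,y)\ge\tfrac12\,w(x,y)\big(af'(a)+bf'(b)\big).
$$

*Proof.* Since $(u\circ\gamma)''=u\circ\gamma$, we have
$$
b=a\cosh d+(u\circ\gamma)'(0)\sinh d,\qquad a=b\cosh d-(u\circ\gamma)'(d)\sinh d .
$$
Therefore
$$
\begin{aligned}
D(f\circ u)&=\frac{f'(a)(a\cosh d-b)+f'(b)(b\cosh d-a)}{\sinh^2d}\\
&=\frac{af'(a)+bf'(b)}{1+\cosh d}+\frac{(f'(a)-f'(b))(a-b)}{\sinh^2d}.
\end{aligned} \tag{4}
$$
The last term is nonnegative. ∎

Define
$$
\Theta(t,x)=\frac1{8\pi}\int w(x,y)\,n(t,y)\,dy\ \le\ \frac M{8\pi}.
$$
For $f=f(t,u)$ convex in $u$, Lemma 1 turns (3) into
$$
\frac d{dt}\int f\,n\le\int\big(\partial_tf+\Delta f-2\Theta\,u\,\partial_uf\big)\,n. \tag{5}
$$
We use this for two functions: $f=(2/(1+u))^k$ gives global existence, and $f=u$ gives blow-up.

## 3. Mass does not concentrate

For $k>0$ put
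$$
m_k(t)=\sup_{z\in\mathbb H}\int w(x,z)^k\,n(t,x)\,dx .
$$
This quantity is at most $M$ and is nonincreasing in $k$. For large $k$ it measures concentration at scale $k^{-1/2}$. Note that $\Theta\le m_1/8\pi$.

**Proposition 2 (monotonicity).** *Suppose $\Theta\le\theta\le1$ on $[0,t]\times\mathbb H$, with $\theta$ constant. Then, for every $k>0$,*
$$
m_k(t)\le\Big(\frac{1+\kappa}{1+k}\Big)^{1-\theta}m_\kappa(0),
\qquad\text{where}\quad\frac1\kappa=\Big(1+\frac1k\Big)e^t-1. \tag{6}
$$

*Proof.* Write $w=w(\cdot,z)=2/(1+u)$. Take $f=w^{\ell}$, where $\ell=\ell(s)>0$ is a smooth nondecreasing function of the time $s\in[0,t]$. Then $f$ is convex in $u$, and $f,\partial_sf,\nabla f,\nabla^2f$ are bounded. Direct differentiation gives
$$
\partial_sf=\ell'f\log w\le-\ell'(1-w)f,\qquad
\Delta f=\big(\ell^2(1-w)-\ell\big)f,\qquad
-2u\,\partial_uf=\ell(2-w)f .
$$
So (5) yields
$$
\frac d{ds}\int w^\ell n\le\int\Big[(\ell^2+\Theta\ell-\ell')(1-w)-(1-\Theta)\ell\Big]w^\ell n. \tag{7}
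$$
Define $\ell$ by $1+1/\ell(s)=(1+1/k)e^{t-s}$. Then $\ell(0)=\kappa$, $\ell(t)=k$ and $\ell'=\ell^2+\ell$. The bracket in (7) is therefore at most
$$
-(1-\theta)\ell=-(1-\theta)\big(\log(1+\ell)\big)' .
$$
Hence $(1+\ell)^{1-\theta}\int w^\ell n$ is nonincreasing. Compare $s=0$ with $s=t$ and take the supremum over $z$. ∎

**Corollary 3.** *Let $n$ be a solution on $[0,T)$, with $T<\infty$ and $M\le8\pi$. There is $\alpha>0$ such that*
$$
m_k(t)\le M\Big(\frac{1+1/t}{k}\Big)^{\alpha}\qquad(0<t<T,\ k>0). \tag{8}
$$
*If $M<8\pi$, one can take $\alpha=1-M/8\pi$.*

*Proof.* In (6) we have $\kappa\le1/t$. So it suffices to find $\theta<1$ with $\Theta\le\theta$ on $[0,T)\times\mathbb H$, and to put $\alpha=1-\theta$. If $M<8\pi$, take $\theta=M/8\pi$.

If $M=8\pi$, first apply (6) with $\theta=k=1$. For $t<T$ this gives
$$
8\pi\Theta\le m_1(t)\le m_\lambda(0),\qquad\lambda=(2e^T-1)^{-1}.
$$
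The function $z\mapsto\int w(x,z)^\lambda n_0(x)\,dx$ is continuous, tends to $0$ at infinity, and is everywhere less than $M$. Hence $m_\lambda(0)<8\pi$, and we take $\theta=m_\lambda(0)/8\pi$. ∎

Estimate (8) is the only a priori bound needed for global existence.

## 4. Moments and blow-up

In this section $z=o$, so $u=1+p$. The next lemma justifies the unbounded test function $u$. For $R\ge0$ put $\phi_R=u^2/(R+u)$, so that $\phi_0=u$.

**Lemma 4.** *Let $n$ be a solution with $\int un_0<\infty$. Then (3) holds for $\phi=u$, and there is an absolute constant $C$ such that*
$$
\int\phi_R\,n(t)\le e^{C(1+M)t}\int\phi_R\,n_0\qquad(R\ge0).
$$

*Proof.* For $\epsilon>0$, the function $\phi=f(u)=\phi_R/(1+\epsilon u)$ is bounded. It satisfies $|uf'|+|u^2f''|\le Cf$ uniformly in $R$ and $\epsilon$, because each of its factors $u^2$, $(R+u)^{-1}$ and $(1+\epsilon u)^{-1}$ does. Thus $|\nabla\phi|+|\nabla^2\phi|\le C\phi$.

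It follows that $|D\phi|\le C(\phi(x)+\phi(y))$. For $d\ge1$ this comes from the gradient bound. For $d\le1$ it comes from (2), since $|\nabla\log\phi|\le C$ gives $\phi\le C\phi(x)$ along $\gamma$.

Now (3) gives $\frac d{dt}\int\phi n\le C(1+M)\int\phi n$. Apply Gronwall's lemma and let $\epsilon\to0$. With $R=0$, dominated convergence then gives (3) for $u$. ∎

**Proof of Theorem B.** Let $r=d(x,o)$ and $s=d(y,o)$. By the triangle inequality,
$$
1+\cosh d(x,y)\le\cosh(r-s)+\cosh(r+s)=2u(x)u(y).
$$
So $u(x)w(x,y)\ge1/u(y)$, and Cauchy–Schwarz gives
$$
8\pi\,u\,\Theta\ge\int\frac nu\ge\frac{M^2}J .
$$
Since $\Delta u=2u$, inequality (5) with $f=u$ yields $J'\le2J-M^3/(4\pi J)$. Equivalently, $(J^2-\Lambda)'\le4(J^2-\Lambda)$, which proves the first assertion. The hypothesis of the second assertion says that $J(0)^2<\Lambda$. The bound on $T$ then follows from $J(t)\ge M$. ∎

## 5. The local theory

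This section is Kato's fixed point method [K]. Besides interior regularity and the maximum principle for linear parabolic equations with smooth coefficients, it uses two standard facts.

**Gaussian bounds** [CLY]. The heat semigroup is a positive, strongly continuous contraction semigroup on $L^1$. For some $C,\beta>0$, its kernel satisfies
$$
h_t(x,y)+\sqrt t\,|\nabla_yh_t(x,y)|\le Ct^{-1}e^{-\beta d(x,y)^2/4t}\qquad(0<t\le1). \tag{9}
$$
By Minkowski's inequality, for $1\le q\le2$ and $0<t\le1$,
$$
\|S(t)g\|_q\le Ct^{1/q-1}\|g\|_1,\qquad
\|S(t)\operatorname{div}Y\|_q\le Ct^{1/q-3/2}\|Y\|_1. \tag{10}
$$

**The weak Young inequality** [F, Theorem 6.36]. A symmetric kernel $K(x,y)$ that is bounded in weak $L^2(dy)$, uniformly in $x$, defines a bounded operator $L^{4/3}\to L^4$. This applies to $1/\sinh d$, because a ball of radius $r$ has area $2\pi(\cosh r-1)\le\pi\sinh^2r$. Hence
$$
\|\nabla Gg\|_4\le\Big\|\int\frac{|g(y)|\,dy}{2\pi\sinh d(\cdot,y)}\Big\|_4\le C\|g\|_{4/3}. \tag{11}
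$$

For $g\in L^1$ and $0<\tau\le1$, put
$$
N_\tau(g)=\sup_{0<s\le\tau}s^{1/4}\|S(s)g\|_{4/3}\le C\|g\|_1 .
$$

**Lemma 5.** *Mild solutions are unique, and $N_\tau(g)\to0$ as $\tau\to0$ for each $g\in L^1$. There is an absolute constant $\varepsilon>0$ such that, if $N_\tau(g)<\varepsilon$, a mild solution with datum $g$ exists on $[0,\tau]$. It is nonnegative if $g$ is. For two such data,*
$$
\|n-\tilde n\|_{X_{\tau,q}}\le C_q\|g-\tilde g\|_1\qquad(1\le q<2). \tag{12}
$$

*Proof.* **Spaces.** Let $E$ be the space of functions $v$ such that $t^{1/4}v(t)$ is continuous from $(0,\tau]$ to $L^{4/3}$ and tends to $0$ as $t\to0$. Its norm is $\sup t^{1/4}\|v(t)\|_{4/3}$. Let $F$ be the same space for vector fields, with $L^4$ in place of $L^{4/3}$. Smooth elements with compact support in $(0,\tau]\times\mathbb H$ are dense in both.

If $q>4/3$, then $C([0,\tau];L^1)\cap X_{\tau,q}\subset E$. Indeed, interpolation between $L^1$ and $L^q$ gives continuity for $t>0$. Applied to $v(t)-\psi$ with $\psi\in C_c(\mathbb H)$, it also gives
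$$
\limsup_{t\to0}t^{1/4}\|v(t)\|_{4/3}\le\|v(0)-\psi\|_1^\sigma\,\|v\|_{X_{\tau,q}}^{1-\sigma}
$$
for some $\sigma=\sigma(q)\in(0,1)$. The right side can be made arbitrarily small. Thus $E$ contains every mild solution. It also contains $Sg$, so $N_\tau(g)\to0$.

**Existence.** Put $B(v,b)(t)=-\int_0^tS(t-s)\operatorname{div}(vb)(s)\,ds$. For $1\le q<2$, Hölder's inequality and (10) give
$$
\|B(v,b)(t)\|_q\le C\|v\|_E\|b\|_F\int_0^t(t-s)^{1/q-3/2}s^{-1/2}ds
=C_q\,t^{1/q-1}\|v\|_E\|b\|_F. \tag{13}
$$
By density, $B(v,b)$ belongs to $C([0,\tau];L^1)$ and vanishes at $t=0$. So it also belongs to $E$.

By (11) and (13), there is an absolute constant $K$ with
$$
\|B(v,b)\|_E\le K\|v\|_E\|b\|_F,\qquad\|\nabla Gv\|_F\le K\|v\|_E .
$$
Take $\varepsilon=1/(8K^2)$. Then $v\mapsto Sg+B(v,\nabla Gv)$ maps the closed ball of radius $2\varepsilon$ in $E$ to itself, with Lipschitz constant $1/2$. Its fixed point $n$ is a mild solution by (13). Two fixed points satisfy $\|n-\tilde n\|_E\le2N_\tau(g-\tilde g)$, and (10) and (13) then give (12).

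**Uniqueness.** Two mild solutions with the same datum belong to $E$. For small $\tau$ they therefore lie in the ball above, and so they coincide on $[0,\tau]$. Restarting at the end of their maximal interval of agreement shows that they coincide throughout.

**Positivity.** Let $g\ge0$ and $b=\nabla Gn$, so that $K\|b\|_F\le1/4$. Choose smooth compactly supported $b_j\to b$ in $F$ with $K\|b_j\|_F\le1/2$. Then
$$
v_j=(I-B(\cdot,b_j))^{-1}Sg\longrightarrow n\quad\text{in }E.
$$
Each $v_j$ solves $\partial_tv=\Delta v-\operatorname{div}(vb_j)$, so it is smooth for $0<t<\tau$. It equals $S(t)g\ge0$ up to some time $t_j>0$. By (9), it tends to $0$ at spatial infinity, uniformly on $[t_j,\tau]$. The maximum principle gives $v_j\ge0$, and hence $n\ge0$. ∎

## 6. Proof of Theorem A

Let $T^*$ be the supremum of the times $T$ for which there is a nonnegative mild solution lying in $X_{T,q}$ for all $1\le q<2$. By Lemma 5, $T^*>0$, and these solutions define a single solution $n$ on $[0,T^*)$. It has mass $M$ by Section 2.

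**Global existence.** Suppose $T^*<\infty$. Since $\cosh r\le e^{r^2/2}$, we have $e^{-d^2/4}\le w$. So (9) gives $s\,h_s\le Cw^{\beta/\tau}$ for $s\le\tau\le1$. Using $\|g\|_{4/3}^4\le\|g\|_1^3\|g\|_\infty$, we obtain
$$
N_\tau(n(t))^4\le CM^3\,m_{\beta/\tau}(t).
$$
Take $\tau=\delta\min(t,1)$ with $0<\delta\le1$. By (8),
$$
N_\tau(n(t))^4\le CM^4(2\delta/\beta)^\alpha<\varepsilon^4\qquad(0<t<T^*),
$$
provided $\delta=\delta(\alpha,M)$ is small enough. By Lemma 5, the solution extends from each time $t\in(0,T^*)$ to the time $t+\delta\min(t,1)$. For $t$ close to $T^*$ this is a contradiction. Hence $T^*=\infty$.

**Part 3.** If $M<8\pi$, then $\alpha$ and $\delta$ depend only on $M$, and the preceding bound holds for every $t>0$. By (12) with $\tilde g=0$,
$$
\|n(t+\tau)\|_q\le C_qM\tau^{1/q-1}.
$$
Every $t'>0$ has the form $t+\tau$ with $\tau=\delta\min(t,1)$, and then $\tau\ge\frac\delta2\min(t',1)$. This proves part 3.

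**Part 1.** The set $n([0,T])$ is compact in $L^1$. The seminorms $N_\tau$ are uniformly Lipschitz on $L^1$ and tend to $0$ pointwise. So there is one $\tau$ for which $N_\tau<\varepsilon$ on a neighbourhood of this set. For $\tilde n_0$ close to $n_0$, apply (12) successively from the finitely many starting times $0,\tau/2,\tau,\dots$ in $[0,T]$. This gives the Lipschitz dependence in $C([0,T];L^1)\cap X_{T,q}$.

**Part 2.** Let $u=1+p$. Since $u\le R+\phi_R$, any two nonnegative functions satisfy
$$
\|u(g-\tilde g)\|_1\le R\|g-\tilde g\|_1+\int\phi_R\,(g+\tilde g). \tag{14}
$$
By Lemma 4, $\int\phi_Rn(t)\to0$ as $R\to\infty$. The convergence is uniform for $t\le T$ and for data in a convergent sequence in $L^1(u\,dx)$. So (14) upgrades both continuity in time and continuous dependence from $L^1$ to $L^1(u\,dx)$. ∎

**Remark (large mass).** The same computation shows that the smallness of the moment in Theorem B cannot be dropped. Take $\ell\equiv1/2$ in (7). The bracket is then nonpositive as long as $\Theta\le1/4$, and we always have $\Theta\le m_{1/2}/8\pi$. If $m_{1/2}(0)<2\pi$, continuity in time therefore gives $m_{1/2}(t)\le m_{1/2}(0)$ and $\Theta\le1/4$ throughout the lifespan. So (8) holds with $\alpha=3/4$, and the solution is global by the argument above. Any finite number of sufficiently separated smooth bumps, each of mass at most $1$, satisfies this condition. Thus there are global solutions of every mass with smooth compactly supported data.
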